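\documentclass[a4paper,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand\BF{{\mathbb{F}}}
\newcommand\BQ{{\mathbb{Q}}}
\newcommand\BZ{{\mathbb{Z}}}
\newcommand\CG{{\mathcal{G}}}
\newcommand\CK{{\mathcal{K}}}
\newcommand\CO{{\mathcal{O}}}
\newcommand\CQ{{\mathcal{Q}}}
\newcommand\fa{{\mathfrak{a}}}
\newcommand\fb{{\mathfrak{b}}}
\newcommand\fl{{\mathfrak{l}}}
\newcommand\fm{{\mathfrak{m}}}
\newcommand\fp{{\mathfrak{p}}}
\newcommand\Gal{{\mathrm{Gal}}}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\Ker{{\mathrm{Ker}}}
\newcommand\rk{{\mathrm{rk}}}
\newcommand\ad{{\mathrm{ad}\,}}
\newcommand\ab{{\mathrm{ab}}}
\newcommand\ov{\overline}
\newcommand\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The $\ell$-class groups of $\mathbb{Q}(\sqrt[\ell^n]{p})$ and its cyclotomic extensions}
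\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\equiv4,7\bmod 9$ be a prime. For all $n$ and $m$, we show that the $3$-class group of $\BQ(\sqrt[3^n]{p},\mu_{3^m})$ is a quotient of an explicit finite group independent of $p$, and we prove the analogue for every odd regular prime $\ell$. The first layer gives back the theorem of Li and Zhang. We also bound the $\ell^2$-rank of the class group of every pure field of odd prime degree $\ell$, and show that the bound is sharp for $\ell=3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be an odd prime, $a>1$ an $\ell$-th power free integer, and $a_0$ the prime-to-$\ell$ part of $a$. Put
\[K_{n,m}=\BQ(\sqrt[\ell^n]{a},\mu_{\ell^m}),\qquad k=K_{0,1},\qquad F=K_{1,0},\qquad K=K_{1,1}.\]
Write $A_{n,m}$, $A_k$, $A_F$, $A_K$ for the $\ell$-class groups of these fields. We call $a$ \emph{admissible} if $a_0^{\ell-1}\not\equiv1\bmod\ell^2$ and exactly two primes of $\BQ(\mu_{\ell^\infty})$ divide $a_0$. A prime $p$ is admissible if and only if it has order $\ell(\ell-1)/2$ modulo $\ell^2$. For $\ell=3$ this means $p\equiv4,7\bmod9$. Our main result is the following, where $\varphi$ is Euler's function.

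\begin{theorem}\label{thm:main}
Assume that $\ell$ is regular and $a$ is admissible. Then for all $n\ge1$ and $m\ge0$, the group $A_{n,m}$ is a quotient of
\[\bigoplus_{j=1}^n\bigl(\BZ/\ell^{\max(j,m)}\BZ\bigr)^{\varphi(\ell^{\min(j,m)})}.\]
In particular, the $\ell$-class group of $\BQ(\sqrt[\ell^n]{a})$ is a quotient of $\BZ/\ell\BZ\times\BZ/\ell^2\BZ\times\cdots\times\BZ/\ell^n\BZ$.
\end{theorem}

More precisely, Theorem~\ref{thm:exact} obtains all the $A_{n,m}$ from one explicit module by imposing $(\ell-1)/2$ relations. For $\ell=3$ we compute the constant term of the single relation up to a unit, with the following outcome.

\begin{theorem}\label{thm:three}
Let $\ell=3$ and $a\in\{p,3p,9p\}$, where $p\equiv4,7\bmod9$ is a prime. Write $4p=L^2+27M^2$ and $s=v_3(M)$. Assume that $3$ is a cube modulo $p$, or equivalently that $s\ge1$.

(1) We have $A_F\cong\BZ/3\BZ$, and there is $r\in\{1,2,\dots,\infty\}$ such that
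\[A_{1,m}\cong\BZ/3^{\min(m,r+1)}\BZ\times\BZ/3^{\min(m,r)}\BZ\quad\text{for all }m\ge1.\]

(2) The group $A_{2,0}$ is isomorphic to $\BZ/9\BZ$ or to $\BZ/3\BZ\times\BZ/9\BZ$.

(3) For $1\le n\le s+1$, the exponent of $A_{n,n}$ is exactly $3^n$.
\end{theorem}

By (3) and Chebotarev's theorem, the exponent in Theorem~\ref{thm:main} is attained for $\ell=3$ and each $m=n$ by a positive proportion of primes.

For the field $F$ we have a bound with no hypothesis on $\ell$ or $a$. Let $\rk$ denote the $\ell$-rank, so that $\rk(\ell A_F)$ is the $\ell^2$-rank of $A_F$. Let $t$ be the number of primes of $k$ ramified in $K$, and $t_1$ the number of those at which $\zeta_\ell$ is not a local norm. A prime above $q\mid a_0$ counts in $t_1$ if and only if $q^{\ell-1}\not\equiv1\bmod\ell^2$, and the prime above $\ell$ counts if and only if $a_0^{\ell-1}\not\equiv1\bmod \ell^2$. The product formula gives $t_1\ne1$.

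\begin{theorem}\label{thm:rank}
(1) For every odd prime $\ell$ and every $a$,
\[\rk(\ell A_F)\le\rk(A_k)+t-1-\lceil t_1/2\rceil.\]

(2) Let $\ell=3$. For any integers $t\ge t_1\ge2$, equality holds for some squarefree $a$ with these invariants.
\end{theorem}

For a prime $a=p\equiv1\bmod\ell$ with $p\not\equiv1\bmod\ell^2$, the bound is $\rk(A_k)+(\ell-3)/2$, which is $0$ for $\ell=3$.

The case $a=p$, $m=1$ of Theorem~\ref{thm:three}(1) is the main theorem of Li and Zhang \cite{LZ}, which settled conjectures of Barrucand--Cohn and Lemmermeyer. Our proofs do not use it. The cases $a=3p,9p$ with $m=1$ were conjectured in \cite[\S2.5]{AMITA}. The other closely related results are these:
\begin{enumerate}
\item If $\ell$ is regular and $a=p$ is a primitive root modulo $\ell^2$, then all $A_{n,m}$ vanish. If $\ell=3$, $a=p\equiv4,7\bmod9$ and $3$ is not a cube modulo $p$, then $A_{n,m}\cong\BZ/3\BZ$ for $n\ge1$; see \cite{LOXZ}. Both proofs rest on the class groups being constant along the tower, which fails in Theorem~\ref{thm:three}.
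\item Kuz'min \cite{Kuz} studied the layer $n=1$ for regular $\ell$ when exactly three places, none above $\ell$, ramify in $K_{1,\infty}/K_{0,\infty}$. He proved that $\Gal(K_{1,\infty}/K)$ acts on the Iwasawa module by the square root of the cyclotomic character, and drew consequences for $A_K$. In our setting one of the three places is wildly ramified. Proposition~\ref{prop:Y} is the counterpart of his theorem for all $n$.
\item If $\ell=3$ and $t_1>0$, genus theory gives $\rk(A_F)\le t-2$; see \cite{BWB}.
\end{enumerate}

Here are two applications. Let $p\equiv4,7\bmod9$. By Theorem~\ref{thm:three}(2) and \cite{LOXZ}, the class number of $\BQ(\sqrt[9]{p})$ is divisible by $9$ if and only if $3$ is a cube modulo $p$, and it is never divisible by $81$.

Next let $p\equiv-1\bmod5$ with $p\not\equiv-1\bmod25$. Kobayashi \cite{Kob} proved that $5$ divides the class number of $\BQ(\sqrt[5]{p})$. By Theorem~\ref{thm:main}, its $5$-class group is therefore exactly $\BZ/5\BZ$, and that of its normal closure is elementary abelian of rank at most $4$.

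To prove Theorem~\ref{thm:main}, we kill about half of the local Galois group at $\ell$, so that the global Galois group comes to resemble the fundamental group of a curve. This idea is due to Wingberg \cite{Win}; see also \cite{Sch}. The new point is to choose that half so that the Kummer tower survives. The curve is then the projective line minus three points, and the Galois action has the shape studied by Ihara \cite{Iha}.

We do not determine the relations in Theorem~\ref{thm:exact} completely. In particular, we do not know whether the whole group in Theorem~\ref{thm:main} is attained for every $(n,m)$, or whether $r$ is always finite.

\section{The proofs}

\subsection{The local Galois group at $\ell$}

Subgroups of profinite groups are closed, and generation is topological. We write $[x,y]=xyx^{-1}y^{-1}$ and $H^i(X)=H^i(X,\BF_\ell)$. Let $\Delta=\mu_{\ell-1}\subset\BZ_\ell^\times$. If $\Delta$ acts on a pro-$\ell$ group, we say that an element $x$ has \emph{weight} $i\in\BZ/(\ell-1)\BZ$ if $\delta(x)=x^{\delta^i}$ for all $\delta\in\Delta$.

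\begin{lemma}\label{lem:lift}
Under a $\Delta$-equivariant surjection $X\to X'$ of pro-$\ell$ groups, every element of weight $i$ lifts to an element of weight $i$.
\end{lemma}

\begin{proof}
The element defines a homomorphism $\BZ_\ell\rtimes\Delta\to X'\rtimes\Delta$. Its source has $\ell$-cohomological dimension $1$, so it lifts to $X\rtimes\Delta$. By the Schur--Zassenhaus theorem, a conjugate of the lift under $\Ker(X\to X')$ is the identity on $\Delta$.
\end{proof}

Until the end of \S\ref{sec:three}, assume that $\ell$ is regular and $a$ is admissible. We use the following notation:
\begin{itemize}
\item $k_\infty=\BQ(\mu_{\ell^\infty})$ and $k_\fl=\BQ_\ell(\mu_\ell)$;
\item $\Gamma_0=\BZ_\ell^\times$, and $\Gamma_m=1+\ell^m\BZ_\ell$ for $m\ge1$;
\item $G=\Gal(K_{\infty,\infty}/\BQ)=H\rtimes\Gamma_0$, where $H=\langle h\rangle\cong\BZ_\ell$, and $\Gamma_0$ fixes $K_{\infty,0}$;
\item $\sigma_u\in G$ is the element given by $u\in\Gamma_0$, so that $\sigma_uh\sigma_u^{-1}=h^u$;
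\item $P=H\rtimes\Gamma_1$, which is generated by $\gamma=\sigma_{1+\ell}$ and $h$ with the relation $[\gamma,h]=h^\ell$;
\item $D$ is the Galois group of the maximal pro-$\ell$ extension of $k_\fl$.
\end{itemize}

The $\ell$-th Hilbert symbol of $k_\fl$ satisfies
\begin{equation}\label{eq:hil}
(\zeta_\ell,\ell)=1,\qquad(\zeta_\ell,a)=\zeta_\ell^{\pm(a_0^{\ell-1}-1)/\ell}\ne1.
\end{equation}
So $\zeta_\ell$ and $a$ are independent modulo $\ell$-th powers, and the restriction $D\to P$ is surjective. Since $G^\ab=\Gamma_0$, it follows that $\ell$ is totally ramified in $K_{\infty,\infty}$. We write the local Galois group over $\BQ_\ell$ as $D\rtimes\Delta$, with the complement chosen to map onto $\Delta\subset\Gamma_0$.

Let $Q$ be the free pro-$\ell$ product of $P$ and the free pro-$\ell$ group on letters $x_i$, one for each even $i\in\BZ/(\ell-1)\BZ$. Let $\Delta$ act on $Q$ so that $\gamma,h,x_i$ have weights $0,1,i$. Let $R$ be the kernel of the retraction $Q\to P$ which kills the $x_i$.

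\begin{proposition}\label{prop:local}
There is a $\Delta$-equivariant surjection $D\to Q$ compatible with the maps to $P$. Its kernel is normally generated by elements $y_i$ of weight $i$, one for each odd $i\in\BZ/(\ell-1)\BZ$.
\end{proposition}

\begin{proof}
We adapt the approximation argument used to classify Demushkin groups; see \cite[\S3.9]{NSW}. For a pro-$\ell$ group $X$, put $X_1=X$ and $X_{j+1}=X_j^\ell[X_j,X]$.

By local class field theory, $D/D_2\cong\BF_\ell[\Delta]\oplus\BF_\ell\oplus\mu_\ell$, the group $H^2(D)$ is dual to $\mu_\ell$, and the cup product on $H^1(D)$ is perfect. By \eqref{eq:hil}, it is also perfect on $H^1(P)$. Hence $H^1(D)$ is the orthogonal sum of $H^1(P)$ and a module $E\cong\BF_\ell[\Delta]$. By Lemma~\ref{lem:lift}, $D$ has a minimal system of generators $\wt\gamma,\wt h,w_i$ $(i\in\BZ/(\ell-1)\BZ)$ of weights $0,1,i$, mapping to $\gamma,h,1$ in $P$, such that $E$ vanishes on $\wt\gamma$ and $\wt h$.

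Let $\wt D$ be the free pro-$\ell$ group on these generators. Then $D$ is defined by one relation $\varrho\in\wt D$ of weight $1$. By \cite[(3.9.13), (3.9.14)]{NSW}, we may assume that
\begin{equation}\label{eq:rel}
\varrho\equiv\wt h^{-\ell}\,[\wt\gamma,\wt h]\prod_{i\text{ even}}[w_i,w_{1-i}]^{c_i}\bmod\wt D_3,\qquad \ell\nmid c_i.
\end{equation}
Indeed, the commutators are read off from the cup product. No power $w_i^\ell$ occurs, because the characters in $E$ are orthogonal to the Kummer class of $\zeta_\ell$ and so lift to $\BZ/\ell^2\BZ$. The powers of $\wt\gamma$ and $\wt h$ are forced by the relation in $P$.

Define $\phi_0:\wt D\to Q$ by $\wt\gamma\mapsto\gamma$, $\wt h\mapsto h$, $w_i\mapsto x_i$ for even $i$, and $w_i\mapsto1$ for odd $i$. Then $\phi_0(\varrho)\in Q_3$. We shall correct $\phi_0$ until it kills $\varrho$.

As $\ell$ is odd, $\bigoplus_jQ_j/Q_{j+1}$ is a Lie algebra over $\BF_\ell[\pi]$ generated in degree $1$, where $\pi$ is induced by the $\ell$-th power map. Let $\fa=\bigoplus\fa_j$ be the ideal generated by the $x_i$. Since $P$ is a retract of $Q$, the space $\fa_j$ is the image of $R\cap Q_j$. For $j\ge2$ put
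\[\fb_j=(\ad\gamma-\pi)\fa_{j-1}+[\fa_{j-1},h]+\sum_i[x_i,\fa_{j-1}].\]
Then $\fa_j=\fb_j+\pi\fa_{j-1}$ and $\pi\fb_j\subset\fb_{j+1}$, so $\fa_j=\fb_j+\pi^{j-1}\fa_1$. Only even weights occur in $\fa_1$. Hence every element of weight $1$ in $\fa_j$ lies in $\fb_j$.

Suppose that $\phi:\wt D\to Q$ is equivariant, compatible with the maps to $P$, and congruent to $\phi_0$ modulo $Q_2$, and that $\phi(\varrho)\in Q_j$ with $j\ge3$. The class of $\phi(\varrho)^{-1}$ lies in $\fa_j$ and has weight $1$. So it equals
\begin{equation}\label{eq:corr}
(\ad\gamma-\pi)\xi+[\xi',h]+\sum_ic_i[x_i,\xi_i]
\end{equation}
for some $\xi,\xi',\xi_i\in\fa_{j-1}$ of weights $1,0,1-i$. Multiply $\phi(\wt h)$, $\phi(\wt\gamma)$, $\phi(w_{1-i})$ by representatives of $\xi,\xi',\xi_i$ in $R\cap Q_{j-1}$. These representatives are central modulo $R\cap Q_j$, so by Lemma~\ref{lem:lift} they can be chosen to keep $\phi$ equivariant. By \eqref{eq:rel}, the class of $\phi(\varrho)$ changes by \eqref{eq:corr}. Thus the new map sends $\varrho$ into $Q_{j+1}$. In the limit we get a map $D\to Q$, which is surjective because it is so modulo $Q_2$.

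Let $N$ be its kernel. The line $H^2(Q)=H^2(P)$ injects into $H^2(D)$ by \eqref{eq:hil}. The five-term exact sequence then identifies $N/N^\ell[N,D]$ with $\Ker(D/D_2\to Q/Q_2)$. This kernel has a basis with one vector of each odd weight, and Lemma~\ref{lem:lift} gives the $y_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\fp_1,\fp_2$ be the primes of $k_\infty$ dividing $a_0$. The pro-$\ell$ group $\Gamma_1$ fixes both. Hence the set $S$ of primes of $k$ dividing $\ell a$ has three elements, and $q^{\ell-1}\not\equiv1\bmod\ell^2$ for every prime $q\mid a_0$.

Let $\Omega$ be the maximal pro-$\ell$ extension of $k$ unramified outside $S$, and $\CG=\Gal(\Omega/k)$. Let $\ov\CG$ be the quotient of $\CG$ by the normal closure of the images of the $y_i$. We have maps $P\subset Q\to\ov\CG\to P$ whose composite is the identity, and we use them to regard $P$ as a subgroup of $\ov\CG$. Put $\Pi=\Ker(\ov\CG\to\Gamma_1)$. Then $h\in\Pi$ and $\ov\CG\rtimes\Delta=\Pi\rtimes\Gamma_0$.

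For $x\in\CO_{k,S}^\times\otimes\BZ_\ell$, let $\chi_x:\Gal(\Omega/k_\infty)\to\BZ_\ell(1)$ be its Kummer character. We identify $\BZ_\ell(1)$ with $\BZ_\ell$ so that $\chi_a(h)=1$.

\begin{proposition}\label{prop:Pi}
The group $\Pi$ is free pro-$\ell$ on two elements $\tau_1,\tau_2$ with the following properties.

(1) The element $\tau_i$ generates an inertia group above $\fp_i$. If $\sigma_u\fp_i=\fp_j$, then $\sigma_u\tau_i\sigma_u^{-1}$ is conjugate in $\Pi$ to $\tau_j^u$.

(2) We have $\tau_1\tau_2=h$.
\end{proposition}

\begin{proof}
Since $\ell$ is regular, Kummer theory and \cite[(8.3.11)]{NSW} give
\[H^1(\CG)\cong\CO_{k,S}^\times\otimes\BF_\ell,\qquad\dim H^1(\CG)=\frac{\ell-1}2+3,\qquad\dim H^2(\CG)\le|S|-1=2.\]
Let $\tau_i\in\CG$ be the generator of a tame inertia group above $\fp_i$ which corresponds to $1\in\BZ_\ell(1)$. Then $\chi_x(\tau_i)=v_{\fp_i}(x)$, and (1) holds for the images in $\Pi$.

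We claim that $\wt\gamma$, $\tau_1$, $\tau_2$ and the $y_i$ generate $\CG$. If not, the Kummer character of some nontrivial $\Delta$-eigenvector $x\in\CO_{k,S}^\times\otimes\BF_\ell$ kills all of them. As it kills $\tau_1$ and $\tau_2$ and $\ell$ is regular, $x$ comes from
\[\CO_k[1/\ell]^\times\otimes\BF_\ell\cong\mu_\ell\oplus\BF_\ell[\Delta/\{\pm1\}].\]
As it kills $\wt\gamma$, we have $x\notin\mu_\ell$. So $x$ has even weight $j$, and its character is supported in the odd weight $1-j$. On $D$ this character factors through $Q$, whose only generator of odd weight is $h$. Hence $x=a^c$ in $k_\fl^\times\otimes\BF_\ell$ for some $c\in\BF_\ell$. If $j\ne0$, then $c=0$ by comparing weights. If $j=0$, then $x$ is a power of $\ell$, and $c=0$ by \eqref{eq:hil}. Thus $k(\sqrt[\ell]{x})/k$ is unramified, which contradicts regularity.

By counting, these generators form a minimal system. Therefore $\ov\CG$ is minimally generated by $\wt\gamma,\tau_1,\tau_2$ and has at most two relations. The subgroup $\Pi$ is the normal closure of $\tau_1,\tau_2$. The decomposition group of $\fp_i$ surjects onto $\Gamma_1$, so every conjugate of $\langle\tau_i\rangle$ in $\ov\CG$ is a conjugate under $\Pi$. Hence $\tau_1,\tau_2$ generate $\Pi$, necessarily minimally, and $\Gamma_1$ acts trivially on $H^1(\Pi)$. In the exact sequence
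\[0\to H^1(\Gamma_1,H^1(\Pi))\to H^2(\ov\CG)\to H^2(\Pi)^{\Gamma_1}\to0,\]
the first term has dimension $2$, so the last term vanishes. Thus $H^2(\Pi)=0$ and $\Pi$ is free.

Write $h\equiv\tau_1^{d_1}\tau_2^{d_2}\bmod[\Pi,\Pi]$. We show that $d_1,d_2$ are units. Let $q\mid a_0$ be a prime. In the pro-$\ell$ completion of $\BQ_\ell^\times$ we have $q\ell^{c'}=a^c$ with $c'\in\BZ_\ell$ and $c\in\BZ_\ell^\times$. The character $\chi_{q\ell^{c'}}$ agrees with $c\chi_a$ on $\Ker(D\to\Gamma_1)$. So it kills the $y_i$ and their conjugates, factors through $\Pi$, and sends $h$ to $c$. This gives $\sum_{\fp_i\mid q}d_i=c$. If both $\fp_i$ divide $q$, then some $\delta\in\Delta$ interchanges them, and $\sigma_\delta h\sigma_\delta^{-1}=h^\delta$ gives $d_1=d_2$. In either case $d_1,d_2$ are units, and we may replace $\tau_i$ by $\tau_i^{d_i}$ without losing (1).

Finally, let $C^j$ be the lower central series of $\Pi$, and suppose that $h\equiv\tau_1\tau_2\bmod C^j$ with $j\ge2$. Conjugating $\tau_i$ by $z_i\in C^{j-1}$ multiplies $\tau_1\tau_2$ by $[z_1,\tau_1][z_2,\tau_2]$ modulo $C^{j+1}$. Every element of $C^j/C^{j+1}$ has this form. So we can improve the congruence to one modulo $C^{j+1}$, and in the limit we obtain (2).
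\end{proof}

Put $\tau_0=h^{-1}$, so that $\tau_0\tau_1\tau_2=1$. Since $a$ is $\ell$-th power free, each $\tau_i$ maps to a generator of $H$. We introduce further notation:
\begin{itemize}
\item $H_n=H/H^{\ell^n}$, $\Pi(n)=\Ker(\Pi\to H_n)$, and $Y=\Ker(\Pi\to H)^\ab$;
\item $Z_n$ is the normal closure of $\tau_0^{\ell^n},\tau_1^{\ell^n},\tau_2^{\ell^n}$ in $\Pi$, and $T_n=(\Pi(n)/Z_n)^\ab$;
\item $\Lambda=\BZ_\ell[[H]]$ with maximal ideal $\fm$, $\nu_n=\sum_{i=0}^{\ell^n-1}h^i$, and $\Lambda_n=\Lambda/\nu_n\Lambda$;
\item $\theta=\sum_{\delta\in\Delta}\delta^{-1}h^\delta\in\Lambda$;
\item $\epsilon:\Delta\to\{\pm1\}$ is the sign of the action on $\{\fp_1,\fp_2\}$.
\end{itemize}
The group $G$ acts on $Y$ and $T_n$ by conjugation. The element $\theta$ has weight $1$, and $\theta\equiv(\ell-1)(h-1)\bmod(h-1)^2$. Hence $\Lambda=\BZ_\ell[[\theta]]$ and $\Lambda_n/\theta\Lambda_n=\BZ/\ell^n\BZ$. In particular, $\theta$ is not a zero divisor in $\Lambda_n$.

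\begin{proposition}\label{prop:sympl}
(1) The $\Lambda$-module $Y$ is free of rank one, and $T_n=Y/\nu_nY$.

(2) There is a perfect $H$-invariant alternating form $(\ ,\ ):T_n\times T_n\to\BZ_\ell$ such that $(\sigma_ux,\sigma_uy)=u\,(x,y)$ for all $u\in\Gamma_0$.
\end{proposition}

\begin{proof}
Identify $\Pi$ with the pro-$\ell$ fundamental group of a sphere with three punctures, the $\tau_i$ being loops around the punctures. Then $\Pi(n)$ belongs to a cyclic cover of degree $\ell^n$ which is totally ramified at the three points. This cover has genus $(\ell^n-1)/2$. So $\Pi(n)$ has generators $\alpha_j,\beta_j$ $(1\le j\le(\ell^n-1)/2)$ and $z_0,z_1,z_2$ with the single relation
\[\prod_j[\alpha_j,\beta_j]\cdot z_0z_1z_2=1,\]
where $z_i$ is conjugate to $\tau_i^{\ell^n}$. The $\alpha_j,\beta_j$ form a $\BZ_\ell$-basis of $T_n$.

(1) Write $\tau_1=wh^c$ with $w\in\Ker(\Pi\to H)$ and $c\in\BZ_\ell^\times$. Since $\Pi$ is free on $h$ and $w$, the module $Y$ is free on $w$. The map $Y\to T_n$ is surjective, and expanding $(wh^c)^{\ell^n}\in Z_n$ shows that it kills $\nu_nw$. Both $\Lambda_n$ and $T_n$ are free of rank $\ell^n-1$ over $\BZ_\ell$, which proves (1).

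(2) We have $\Pi=\Pi(n)\langle\tau_i\rangle$, so all conjugates of $z_i$ under $\Pi$ are conjugates under $\Pi(n)$. Modulo $[Z_n,\Pi(n)]$, the $z_i$ are central in $\Pi(n)$ and fixed by $h$. By Proposition~\ref{prop:Pi}(1), $\sigma_u$ permutes them and raises them to the power $u$. So $z_0z_1z_2$ is fixed by $h$ and raised to the power $u$ by $\sigma_u$, modulo $[Z_n,\Pi(n)]$.

Let $C^j$ be the lower central series of the free group $\Pi(n)$. The commutator identifies $\bigwedge^2T_n$ with $C^2/C^3[Z_n,\Pi(n)]$, and $\sum\alpha_j\wedge\beta_j$ with $(z_0z_1z_2)^{-1}$. This bivector is a perfect alternating form on the dual of $T_n$, and its inverse is the required form.
\end{proof}

The next proposition shows that the $G$-module $Y$ depends on $a$ only through $\epsilon$. Square roots are taken in $1+\fm$.

\begin{proposition}\label{prop:Y}
The module $Y$ has a generator $e$ such that
\begin{equation}\label{eq:action}
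\sigma_\delta e=\delta\epsilon(\delta)e\quad(\delta\in\Delta),\qquad
\sigma_ue=\Bigl(u\,\frac{\sigma_u(\theta)}{\theta}\Bigr)^{1/2}e\quad(u\in\Gamma_1).
\end{equation}
\end{proposition}

\begin{proof}
The determinant of $\sigma_\delta$ on $\Pi^\ab$ is $\delta^2\epsilon(\delta)$. So $\sigma_\delta$ acts on $Y/\theta Y=\Ker(\Pi^\ab\to H)$ by $\delta\epsilon(\delta)$, and some generator $e$ satisfies the first formula. By compactness, it is enough to arrange the second formula in each $T_n$.

For $x,y\in T_n$ put $\langle x,y\rangle=\sum_{\eta\in H_n}(x,\eta y)\eta\in\BZ_\ell[H_n]$. For $c,c'\in\Lambda$ and $u\in\Gamma_0$ we have
\begin{equation}\label{eq:herm}
\langle cx,c'y\rangle=c\,\sigma_{-1}(c')\langle x,y\rangle,\qquad\langle\sigma_ux,\sigma_uy\rangle=u\,\sigma_u\langle x,y\rangle.
\end{equation}
Since $(\ ,\ )$ is perfect, $x\mapsto\langle x,e\rangle$ is an isomorphism from $T_n$ onto the augmentation ideal of $\BZ_\ell[H_n]$, which is free over $\Lambda_n$ on $\theta$. Thus $\langle e,e\rangle=w\theta$ with $w\in\Lambda_n^\times$. By \eqref{eq:herm} with $u\in\Delta$, the unit $w$ is fixed by $\Delta$. Write $w=w_0w_1$ with $w_0\in\BZ_\ell^\times$ and $w_1\equiv1\bmod\fm$. After replacing $e$ by $w_1^{-1/2}e$, we have $\langle e,e\rangle=w_0\theta$.

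For $u\in\Gamma_1$ write $\sigma_ue=c_ue$. Then $c_u\equiv1\bmod\fm$, and $c_u$ is fixed by $\Delta$ because $\Gamma_0$ is abelian. Now \eqref{eq:herm} gives $c_u^2\theta=u\,\sigma_u(\theta)$, as required.
\end{proof}

Let $T_n'$ be the $\Gamma_0$-module obtained from $T_n$ by dividing the action of each $u\in\Gamma_1$ by $u^{1/2}$ and keeping the action of $\Delta$.

\begin{lemma}\label{lem:perm}
We have $T_n'\cong\bigoplus_{j=1}^n\BZ_\ell[\Gamma_0/\Gamma_j]$.
\end{lemma}

\begin{proof}
The cocycle $b_u=\sigma_u(\theta)/\theta\in\Lambda_n^\times$ is trivial on $\Gamma_n$. So $\Gamma_1$ acts on $T_n'$ through the cyclic group $C=\Gamma_1/\Gamma_n$ of order $\ell^{n-1}$, by the cocycle $b^{1/2}$. The $\ell^{n-1}$-th power of this cocycle is a coboundary, so $b^{1/2}$ is cohomologous to $b^N$ with $N=(\ell^{n-1}+1)/2$. Hence $T_n'\cong I^N$ as a $C$-module, where $I=\theta\Lambda_n$.

We show by induction that $H^1(U,I^i)=0$ for all $i\ge1$ and all subgroups $U\subset C$. For $i=1$ this holds because $C$ permutes the basis $\{\eta-1:1\ne\eta\in H_n\}$ of $I$. For the induction step it suffices to show that $(I^i)^U\to(I^i/I^{i+1})^U$ is surjective. An element $u$ acts on $I^i/I^{i+1}\cong\BZ/\ell^n\BZ$ by $u^i$. The kernel $U_0\subset U$ of this action is cyclic, so its order divides $i$. Then
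\[x=\prod_{u\in U_0}\sigma_u(\theta)^{i/|U_0|}\]
is a $U_0$-invariant generator of $I^i$. If $|U/U_0|=\ell^c$, then $U/U_0$ acts on $\BZ/\ell^n\BZ$ as the group $1+\ell^{n-c}\BZ$. The invariants are generated by $\ell^c$, which is the trace of $1$. So $\sum_{u\in U/U_0}\sigma_u(x)$ maps to a generator of $(I^i/I^{i+1})^U$, and the induction is complete.

By \cite[Theorem A]{TW}, a $\BZ_\ell$-lattice over a finite cyclic $\ell$-group is a permutation lattice if its $H^1$ vanishes on every subgroup. Hence each $\Delta$-eigenspace of $T_n'$ is a permutation lattice for $C$. As $C$ is cyclic, such a lattice is determined by its character. Now $T_n'\otimes\BQ_\ell$ is the sum, over $1\le j\le n$, of a line over $\BQ_\ell(\mu_{\ell^j})$. This line is a quotient of $T_j'\otimes\BQ_\ell$, so it carries a semilinear action of $\Gamma_0/\Gamma_j$. By Hilbert's Theorem 90 and the normal basis theorem, it is isomorphic to $\BQ_\ell[\Gamma_0/\Gamma_j]$. The lemma follows.
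\end{proof}

For even $i$, let $g_i\in Y$ be the image of $x_i\in R$. It has weight $i$.

\begin{theorem}\label{thm:exact}
Let $J$ be the $G$-submodule of $Y$ generated by the $(\sigma-1)g_0$ with $\sigma\in G$ and by the $g_i$ with $i\ne0$. Then for all $n\ge1$ and $m\ge0$,
\[A_{n,m}\cong\bigl(Y/(\nu_nY+J)\bigr)_{\Gamma_m},\]
where the subscript denotes coinvariants.
\end{theorem}

\begin{proof}
The unramified character $D\to\BZ_\ell$ kills every element of nonzero weight. So it factors through $Q$, and it kills $h$ and the $x_i$ with $i\ne0$. It is surjective on $R$, because $\ell$ is totally ramified in $K_{\infty,\infty}$. Let $R^0$ be its kernel on $R$. Since $R$ is normally generated by the $x_i$, the image of $R^0$ in $R^\ab$ is generated over $G$ by the $(\sigma-1)x_0$ and the $x_i$ with $i\ne0$. Thus the image of $R^0$ in $Y$ is $J$.

The Hilbert $\ell$-class field of $K_{n,m}$ lies in $\Omega$. The conjugates of the $y_i$ fix $K_{\infty,\infty}$ and lie in inertia groups, so they fix this class field. Hence $A_{n,m}$ is the quotient of $(\Pi(n)\rtimes\Gamma_m)^\ab$ by the inertia groups.

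The tame inertia groups are generated by conjugates of $\tau_1^{\ell^n}$ and $\tau_2^{\ell^n}$, and $\tau_0^{\ell^n}$ lies in the inertia group above $\ell$. Dividing by these leaves $(T_n)_{\Gamma_m}\times\Gamma_m$. There is only one prime of $K_{n,m}$ above $\ell$. Its inertia group surjects onto $\Gamma_m$, and the kernel is the image of $R^0\rtimes H^{\ell^n}$. So the final quotient is $(T_n)_{\Gamma_m}$ modulo the image of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:exact}, $A_{n,m}$ is a quotient of $(T_n)_{\Gamma_m}$, which we compute with Lemma~\ref{lem:perm}. The group $\Gamma_m$ has $\varphi(\ell^{\min(j,m)})$ orbits on $\Gamma_0/\Gamma_j$, each with stabilizer $\Gamma_{\max(j,m)}$. An element $u$ of the stabilizer multiplies the corresponding basis vectors of $T_n$ by $u^{1/2}$. So each orbit contributes one summand $\BZ/\ell^{\max(j,m)}\BZ$.
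\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}\label{sec:three}

Let $\ell=3$ and $a\in\{p,3p,9p\}$ with $p\equiv4,7\bmod9$. Then $\theta=h-h^{-1}$ and $\epsilon(\delta)=\delta$, so $e$ has weight $0$. Hence $g_0=f(\theta^2)e$ for some power series $f$ over $\BZ_3$, and $J$ is generated by the $(\sigma-1)g_0$ with $\sigma\in P$.

\begin{lemma}\label{lem:const}
We have $v_3(f(0))=s$.
\end{lemma}

\begin{proof}
Let $\alpha=(L+3M\sqrt{-3})/2$, so that $p=\alpha\ov\alpha$, and put $\chi=\chi_{\alpha/\ov\alpha}$. The nontrivial element of $\Delta$ inverts both $\alpha/\ov\alpha$ and $\BZ_3(1)$. So $\chi$ is $\Delta$-invariant and kills all elements of weight $1$. Thus it factors through $\Pi$ and kills $h$. As $\chi(\tau_1)$ is a unit, $\chi$ induces an isomorphism $Y/\theta Y\cong\BZ_3$.

The group $\Ker(Q\to\Gamma_1)$ is normally generated by $h$ and $x_0$, so its image under $\chi$ is $f(0)\BZ_3$. Hence, for $j\ge1$, $3^j$ divides $f(0)$ if and only if $\alpha/\ov\alpha$ is a $3^j$-th power in $\BQ_3(\mu_{3^\infty})$. The classes in $k_\fl^\times/(k_\fl^\times)^{3^j}$ which become trivial in that field form the group $H^1(\Gamma_1,\mu_{3^j})$. It has order $3$ and is generated by $\zeta_3$. The logarithm maps the units of $k_\fl$ onto $3\BZ_3[\zeta_3]$ with kernel $\mu_6$. So the condition is that $\log(\alpha/\ov\alpha)\in3^{j+1}\BZ_3[\zeta_3]$. This logarithm has the same valuation as $\alpha/\ov\alpha-1=3M\sqrt{-3}/\ov\alpha$, so the condition is $3^j\mid M$.
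\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
(1) We have $T_1=\BZ_3[\zeta_3]e$ with $\theta=\sqrt{-3}$. By \eqref{eq:action}, $u\in\Gamma_1$ acts by the scalar $u^{1/2}$, and $\sigma_{-1}$ acts by conjugation on $\BZ_3[\zeta_3]$. The image of $J$ is $\sqrt{-3}\,f(-3)T_1$. Put $r=v_3(f(-3))$. Then $r\ge1$ by Lemma~\ref{lem:const}, and Theorem~\ref{thm:exact} gives
\[A_{1,m}\cong\BZ_3[\zeta_3]/(3^m,3^r\sqrt{-3})\quad(m\ge1),\qquad A_{1,0}\cong\BZ/3\BZ.\]

(2) By Lemma~\ref{lem:const}, $g_0$ lies in the $G$-submodule $Y'=(3,\theta^2)Y$. The group $P$ acts trivially on $Y'/\fm Y'$, so $J\subset\fm Y'=(9,3\theta,\theta^3)Y$. Also $\nu_2Y\subset\fm Y'$, because $\nu_2$ has constant term $9$ and $\nu_2\equiv(h-1)^8\bmod3$. Consider the surjection
\[Y/\fm Y'\to\BZ/9\BZ,\qquad e\mapsto1,\quad\theta e\mapsto0,\quad\theta^2e\mapsto3.\]
It is $\Delta$-invariant. The group $\Gamma_1$ is generated by $-2$, and \eqref{eq:action} gives
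\[\sigma_{-2}\,e=\bigl(2(h+h^{-1})\bigr)^{1/2}e=-2\Bigl(1+\frac{\theta^2}4\Bigr)^{1/4}e\equiv(-2+\theta^2)e\bmod\fm Y'.\]
Moreover $\sigma_{-2}$ preserves weights and fixes $\theta^2e$ modulo $\fm Y'$. So the surjection is $\Gamma_0$-invariant, and $A_{2,0}$ maps onto $\BZ/9\BZ$. By Theorem~\ref{thm:main}, $A_{2,0}$ is a quotient of $\BZ/3\BZ\times\BZ/9\BZ$. This proves (2).

(3) An element $u\in\Gamma_1$ acts on $Y/\theta Y=\BZ_3$ by $u$, and the image of $J$ there is $3^{s+1}\BZ_3$. So $A_{n,n}$ maps onto $\BZ/3^{\min(n,s+1)}\BZ$. It is killed by $3^n$ by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

Now $\ell$ and $a$ are arbitrary. Let $h$ generate $\Gal(K/k)$, identify $\Delta$ with $\Gal(K/F)$, and put
\[\nu=1+h+\cdots+h^{\ell-1},\qquad\CO=\BZ_\ell[h]/(\nu),\qquad\lambda=h-1.\]
Then $\CO$ is a discrete valuation ring with uniformizer $\lambda$, and $\CO/\ell\CO=\BF_\ell[\lambda]/(\lambda^{\ell-1})$.

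\begin{proof}[Proof of Theorem~\ref{thm:rank}(1)]
Let $A=A_K/\nu A_K$, and let $d$ be the minimal number of generators of the $\CO$-module $\ell A$. The $\Delta$-module $\nu A_K$ is a subquotient of $A_k$, and $A_k^\Delta=0$. Hence $A_F\cong A_K^\Delta\cong A^\Delta$. We can generate $\ell A$ by $d$ eigenvectors of $\Delta$, and each eigenspace of $\CO$ has rank one over $\BZ_\ell$. It follows that $\rk(\ell A_F)\le d$, so it suffices to bound $d$.

The module $A$ surjects onto $B=(\CO/\lambda^\ell\CO)^d$. The corresponding unramified extension of $K$ is Galois over $k$; let $U$ be its group. For each of the $t\ge1$ ramified primes $v$, choose an inertia group in $U$. It is generated by a lift $\tau_v$ of $h$ of order $\ell$. As $\nu B=0$, every lift $\wt h$ of $h$ has order $\ell$, and $U=B\rtimes\langle\wt h\rangle$. The decomposition group normalizes $\langle\tau_v\rangle$, hence centralizes it, and so lies in $\langle\tau_v\rangle\times B^h=\langle\tau_v\rangle\times\ell B$.

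Identify $\BF_\ell$ with $\mu_\ell$ by means of $\zeta_\ell$. Let $\eta\in H^2(\Gal(K/k),\BF_\ell)$ be the class of the extension in which the $\ell$-th power of a lift of $h$ is $1\in\BF_\ell$. Its image in the Brauer group of $k$ is the cyclic algebra $(K/k,h,\zeta_\ell)$. Let $w_v\in\BF_\ell$ be the local invariants of this algebra. Exactly $t_1$ of them are nonzero, and $\sum w_v=0$. We claim that
\begin{equation}\label{eq:iso}
\sum_vw_v\,\phi(\tau_v)^2=0\quad\text{for every }\phi\in\Hom(U,\BF_\ell).
\end{equation}

This is clear if $\phi(B)=0$. Otherwise choose $\wt h$ with $\phi(\wt h)=0$, and lift $\phi|_B$ to an $\CO$-linear map $f:B\to\CO/\ell\CO$. Let $\beta(b,b')$ be the coefficient of $\lambda^{\ell-2}$ in $\ov{f(b)}f(b')$, where the bar sends $h$ to $h^{-1}$. This bilinear form is $h$-invariant. Make $\wt B=B\times\BF_\ell$ a group by
\[(b,c)(b',c')=(b+b',\,c+c'+\beta(b,b')),\]
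and let $\wt h$ act on the first coordinate. Then $\wt B\rtimes\langle\wt h\rangle$ is a central extension of $U$ by $\BF_\ell$; let $\xi$ be its class. Differentiating the identity $\sum_{i<\ell}X^i=(X-1)^{\ell-1}$ in $\BF_\ell[X]$ gives
\[\sum_{0\le i<j<\ell}h^{j-i}=-\sum_{i<\ell}ih^i=\lambda^{\ell-2}\quad\text{in }\CO/\ell\CO.\]
Therefore
\[\bigl((b,0)\wt h\bigr)^\ell=\Bigl(0,\sum_{i<j}\beta(h^ib,h^jb)\Bigr)=\bigl(0,\phi(b\wt h)^2\bigr).\]
Also $\ell B\times\{0\}$ is a central subgroup of the extension. So $\xi$ and $\phi(\tau_v)^2\eta$ have the same pullback to $\langle\tau_v\rangle\times\ell B$. The image of $\xi$ in the Brauer group of $k$ thus has invariant $w_v\phi(\tau_v)^2$ at each ramified $v$, and invariant $0$ at the unramified places. The sum of the invariants is zero, which is \eqref{eq:iso}.

The space $\Hom(U,\BF_\ell)$ has dimension $d+1$. Map it to $\BF_\ell^t$ by $\phi\mapsto(\phi(\tau_v))_v$. The kernel consists of unramified characters of $k$, so it has dimension at most $\rk(A_k)$. By \eqref{eq:iso}, the image is totally isotropic for a quadratic form of rank $t_1$, so it has dimension at most $t-\lceil t_1/2\rceil$. This proves the bound.
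\end{proof}

For the second part let $\ell=3$. We need a cubic symbol of R\'edei's type; compare \cite{AMM}. We use the following facts from class field theory.
\begin{itemize}
\item[(a)] The groups $H^2(\BQ,\BF_3)$ and $H^2(\BQ,\mu_3)$ inject into the sums of the corresponding local groups.
\item[(b)] Given classes in $H^1(\BQ_r,\BF_3)$ for all primes $r$, almost all unramified, some class in $H^1(\BQ,\BF_3)$ agrees with each of them on inertia.
\end{itemize}

Let $\CQ$ be the set of primes $q\equiv2\bmod3$, and $\CK=k(\sqrt[3]q:q\in\CQ)$. The completion of $\CK$ is $\BQ_r(\mu_3,\sqrt[3]r)$ above $r\in\CQ$, and $\BQ_3(\mu_3,\sqrt[3]2)$ above $3$. Hence a cubic character of any $\BQ_r$ which becomes unramified over $\CK$ is already unramified.

Let $b$ and $x$ be products of primes in $\CQ$, with $b\equiv\pm1\bmod9$. Let $\kappa_x:G_\BQ\to\mu_3$ be the Kummer cocycle of the real cube root of $x$, and identify $\mu_3^{\otimes2}$ with $\BF_3$. The class of $\kappa_b\cup\kappa_x$ is locally trivial, since the cocycles are unramified at $r\equiv1\bmod3$ and $H^2(\BQ_r,\BF_3)=0$ for the other $r$. By (a) there is a cochain $\psi_{b,x}$ with $d\psi_{b,x}=-\kappa_b\cup\kappa_x$. Then $c_b(x)=(\psi_{b,x},\kappa_x)$ is a cocycle with values in the extension
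\[0\to\BF_3\to V_b\to\mu_3\to0\]
defined by $\kappa_b$.

The restriction of $\psi_{b,x}$ to $G_\CK$ is a character invariant under conjugation by $G_\BQ$. It is unramified above $r\in\CQ$, because Frobenius raises tame inertia to the power $r\equiv-1\bmod3$. At every other prime the equation for $\psi_{b,x}$ has a local solution which is unramified over $\CK$; at $3$ this holds because $\kappa_b$ is a local coboundary. By (b) we can normalize $\psi_{b,x}$ to be unramified everywhere over $\CK$, and this determines it uniquely. For $r\in\CQ$, let $[b,x]_r\in\BF_3$ be its value on a Frobenius element of $\CK$ above $r$.

By uniqueness, $[b,x]_r$ is bilinear in $b$ and $x$. If also $b'\equiv\pm1\bmod9$, then $\psi_{b,b'}+\psi_{b',b}-\kappa_b\otimes\kappa_{b'}$ is a character of $G_\BQ$ unramified over $\CK$, hence zero. So
\begin{equation}\label{eq:anti}
[b,b']_r=-[b',b]_r.
\end{equation}

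\begin{lemma}\label{lem:rec}
Let $q,r\in\CQ$ be distinct, with $q\nmid b$. Then $[b,q]_q=0$, and $[b,r]_q=0$ implies $[b,q]_r=0$.
\end{lemma}

\begin{proof}
The determinant $V_b\times V_b\to\mu_3$ induces symmetric pairings on the local groups $H^1$, and their sum vanishes on a pair of global classes. We apply this to $c_b(q)$ and $c_b(x)$ with $x\in\{q,r\}$.

At a prime congruent to $1$ modulo $3$, both classes are unramified. At a prime in $\CQ\setminus\{q,x\}$, both come from the isotropic line $\BF_3$. At $3$ we have $V_b\cong\BF_3\oplus\mu_3$, and each class consists of an unramified character and a unit. None of these primes contributes.

Let $x=r$. At $q$, the class $c_b(r)$ comes from an unramified character, which is trivial if and only if $[b,r]_q=0$. The local term is the pairing of this character with the uniformizer $q$, so it vanishes if and only if $[b,r]_q=0$. In the same way, the term at $r$ vanishes if and only if $[b,q]_r=0$.

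Let $x=q$. At $q$ we have $V_b\cong\BF_3\oplus\mu_3$ and $c_b(q)=(\psi,q)$, with $\psi$ unramified. The only remaining term is $\pm2$ times the pairing of $\psi$ with $q$. So $\psi=0$ and $[b,q]_q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}(2)]
Put $d=t-1-\lceil t_1/2\rceil$. We construct $a=b_0b_1\cdots b_d$ as follows. Let $b_0=2\cdot5$ if $t_1$ is even, and $b_0=2\cdot11\cdot29$ if $t_1$ is odd. Of the other $b_j$, exactly $t-t_1$ are primes congruent to $8$ modulo $9$. Each of the remaining $\lfloor t_1/2\rfloor-1$ is a product of two primes, congruent to $2$ and $5$ modulo $9$. All $b_j$ are congruent to $\pm1$ modulo $9$, so $a$ has invariants $t$ and $t_1$.

We choose the primes one at a time. For a new prime $q\mid b_j$ we require that $[b_i,r]_q=0$ for all $i<j$ and all primes $r$ chosen earlier. This is possible by Chebotarev's theorem. Indeed, the finite Galois extension cut out by these cocycles $c_{b_i}(r)$ is unramified over $\CK$, so it meets $\BQ(\mu_9)$ in $k$. We may therefore ask that the Frobenius of $q$ in it be complex conjugation, with $q$ in any of the classes $2,5,8$ modulo $9$.

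Let $i<j$, and let $q\mid b_j$ and $r\mid a$ be primes. Then $[b_i,q]_r=0$. This holds by construction if $r$ was chosen after $q$, and by Lemma~\ref{lem:rec} otherwise. With \eqref{eq:anti} and bilinearity we get
\begin{equation}\label{eq:van}
[a,b_j]_r=0\quad\text{for all }j\text{ and all }r\mid a.
\end{equation}

Let $W=\CO$, where $h$ acts by multiplication and complex conjugation acts by $x\mapsto-\ov x$. This is a module for $\Gal(K/\BQ)\cong S_3$. Put $W_i=W/\lambda^iW$. The graded pieces of $W$ are $\mu_3,\BF_3,\mu_3,\BF_3,\dots$, and $W_2\cong V_a$. Call a class in $H^1(\BQ,W_i)$ \emph{good} if it is unramified outside $3a$, becomes trivial over the completion of $K$ at each $r\mid a$, and is given at $3$ by an unramified character with values in the submodule fixed by $G_{\BQ_3}$. By \eqref{eq:van}, the classes $c_a(b_j)$ are good.

At each prime, a good class lifts to a local class with values in $W$ satisfying the same condition. This is clear outside $a$. At $r\mid a$ it holds because the decomposition group is $S_3$ and $H^1(S_3,W)\to H^1(S_3,W_i)$ is bijective.

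By (a), the class $c_a(b_j)$ therefore lifts to $H^1(\BQ,W_3)$. The lift differs from the chosen local lifts by elements of $\BQ_r^\times\otimes\BF_3$, almost all of which are units. Since $2$ and $3$ generate $\BQ_3^\times\otimes\BF_3$, we can twist by a rational number so that the difference is trivial at $3$ and a unit at every $r\ne2,3$. At each $r\mid a$, including $r=2$, any difference becomes trivial over $K$. So $c_a(b_j)$ has a good lift to $W_3$. By (a) again, this class lifts to $W_4$. By (b), we can make the new lift agree with local lifts as above on all inertia groups. Its restriction to $G_K$ is then unramified everywhere.

Taking $j=1,\dots,d$, we obtain an $S_3$-equivariant map $A_K\to W_4^d$. Modulo $\lambda$ its components are the Kummer characters of $b_1,\dots,b_d$, which are independent over $K$. By Nakayama's lemma the map is surjective. Passing to $\Delta$-invariants, we find that $A_F$ surjects onto $(\BZ/9\BZ)^d$. Hence $\rk(3A_F)\ge d$, and equality holds by (1).
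\end{proof}

\end{document}
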